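\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}
\title{Bratteli diagrams where random orders stay imperfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a Bratteli diagram with $M_n$ vertices in level $n$ and all incidence
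matrix entries equal to one. Janssen, Quas and Yassawi proved that a random
order almost surely has one maximal path or uncountably many, according as
$\sum 1/M_n$ diverges or converges. We let every vertex resample its order at
rate one, and find exactly when each alternative holds at all times. The first
does if and only if $\sum_n n^{-2}\exp(\sum_{m\le n}1/M_m)=\infty$, provided
that $(M_n)$ is non-decreasing. The second does if and only if
$\sum_n n^{-1}(\log n)^{-1/2}(\sum_{m>n}1/M_m)^{1/2}<\infty$. In between, either
the number of maximal paths ranges over an explicit finite set, or every
non-empty closed subset of the Cantor set appears as the space of maximal paths.
The results extend to all diagrams whose incidence matrices have comparable
entries along each row.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a population lives in finite generations, and that every individual
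draws a parent at random from the generation before its own. Now let the
individuals change their minds: each of them, at rate one, discards its parent
and draws a new one. The family tree has the same distribution at every moment,
so at any given moment it almost surely has the usual number of infinite lines
of descent. But there are uncountably many moments. Is the number the same at
all of them, and if not, what else can be seen?

The generations and the odds are recorded by a \emph{Bratteli diagram} $B$. A
choice of parents is part of an \emph{order} $\om$ on $B$, and the infinite lines
of descent form the compact space $X_{\max}(\om)$ of \emph{maximal paths}.
Ordered diagrams model the minimal homeomorphisms of the Cantor set
\cite{HPS92}. The orders used there are \emph{proper}: they have one maximal and
one minimal path. More generally, an order whose successor map extends to a
homeomorphism is called \emph{perfect}.

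Random orders were studied by Bezuglyi, Kwiatkowski and Yassawi \cite{BKY} in
finite rank, and by Janssen, Quas and Yassawi \cite{JQY} in infinite rank. Write
$M_n$ for the size of level $n$. The main result of \cite{JQY}, Theorem 4.2
there, concerns diagrams with a single edge between any two vertices in
consecutive levels. It says that a random order almost surely has one maximal
path if $\sum1/M_n=\infty$, and uncountably many otherwise. In the first case
the order is perfect, and in the second it is not. The first half rests on
Donnelly's theorem for the Wright--Fisher model \cite{Don}; see \cite{FL} for
more general neutral models. In \cite[Theorem 4.10]{JQY}, infinitely many
maximal paths are obtained for certain diagrams with bounded positive entries,
assuming $M_n\ge n^{2+\delta}$ and an upper bound on the growth.

In this article we determine when ``almost surely'' in these theorems can be
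strengthened to ``almost surely at all times'', and what happens when it cannot.
We work with \emph{balanced} diagrams (Definition \ref{def:bal}), a class that
contains both of the families above. The answer is the trichotomy of Theorem
\ref{thm:main}, whose three cases are separated by exact conditions. For
single-edge diagrams of regular growth it reads as follows.

\medskip
\begin{center}
\begin{tabular}{lll}
$M_n$ & $X_{\max}$ at a fixed time & $X_{\max}$ as time varies\\ \hline
$\lceil cn\rceil$, $c\le1$ & one point & always one point\\
$\lceil cn\rceil$, $c>1$ & one point & $k$ points, for each $k$ with $\binom k2<c$\\
$n\log^\alpha n$, $0<\alpha\le1$ & one point & every possible space\\
$n\log^\alpha n$, $1<\alpha\le2$ & uncountable & every possible space\\
$n\log^\alpha n$, $\alpha>2$ & uncountable & always uncountable
\end{tabular}
\end{center}
\medskip

\noindent
Here ``every possible space'' means every non-empty closed subset of the Cantor
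set, up to homeomorphism. We also compute the Hausdorff dimension of the set of
times with at least $k$ maximal paths, and in Theorem \ref{thm:perfect} we show
that the order is never perfect without being proper. When $\sum1/M_n=\infty$
the trichotomy assumes that $(M_n)$ is non-decreasing, and Example \ref{ex:mono}
shows that this assumption cannot be dropped. In the last case of the trichotomy
we do not determine which uncountable spaces occur.

The resampling dynamics is that of dynamical percolation, due to H\"aggstr\"om,
Peres and Steif \cite{HPS97}. For spherically symmetric trees they found a
series test for exceptional times of percolation, and the dimension of the set
of such times. Our use of second moments and energy integrals follows theirs.
The number of infinite clusters was studied in \cite{PS}. Peres, Schramm and
Steif \cite{PSS} showed that trees with about $n\log^\alpha n$ vertices of level
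$n$ connected to the root percolate at all times exactly when $\alpha>2$. This
is the analogue of our last threshold, and we borrow from them the scales
$2^{2^j}$ and the use of Baire's theorem and L\'evy's zero-one law. Exceptional
times for coalescing walks on $\mathbb Z$ are studied in \cite{FNRS}. Unlike the
subtrees of a tree, the families in our model compete for the same children and
are not independent, so the results on trees do not apply to it.

\section{Bratteli diagrams and resampled orders}

This section sets up notation, mostly following \cite{JQY}. The letters $c$ and
$C$ denote positive constants that may change from line to line, and $x\asymp y$
means $cy\le x\le Cy$.

\subsection{Balanced diagrams}
A Bratteli diagram $B$ has non-empty finite vertex sets
$V_0=\{v_0\},V_1,V_2,\ldots$, and $f^{(n)}_{v,w}$ edges $e$ with source
$s(e)=w\in V_n$ and range $r(e)=v\in V_{n+1}$. We write $X_B$ for the compact
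space of infinite paths from $v_0$, and put $M_n=|V_n|$ and $u_n=1/M_n$.

\begin{definition}\label{def:bal}
The diagram $B$ is \emph{balanced} if there is a $\rho\ge1$ such that
$0<f^{(n)}_{v,w}\le\rho f^{(n)}_{v,w'}$ for all $n$, all $v\in V_{n+1}$ and all
$w,w'\in V_n$.
\end{definition}

From now on $B$ is balanced. Put
$P(v,w)=f^{(n)}_{v,w}/\sum_{w'}f^{(n)}_{v,w'}$, so that
\begin{equation}\label{eq:P}
u_n/\rho\le P(v,w)\le\rho u_n\qquad(v\in V_{n+1},\ w\in V_n).
\end{equation}
A \emph{$P$-chain} is a Markov chain that moves towards the root with these
transition probabilities. By the lower bound in \eqref{eq:P}, $P$ contracts total
variation distance by the factor $1-1/\rho$. Hence there is a unique sequence of
probability vectors $\pi_n$ on $V_n$ with $\pi_n=\pi_{n+1}P$, and the entries of
$\pi_n$ also obey the bounds in \eqref{eq:P}. Define
\[
h_n=\sum_{w\in V_n}\pi_n(w)^2,\qquad H_n=h_1+\dots+h_n,\qquad
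\beta=\limsup_{n\to\infty}\frac{H_n}{\log n}.
\]
Then $u_n\le h_n\le\rho u_n$. For single-edge diagrams, $h_n=1/M_n$.

\subsection{Orders and Vershik maps}
An \emph{order} $\om$ consists of a linear order on $r^{-1}(v)$ for each
$v\ne v_0$. Under $\PP$ these linear orders are independent and uniform, and
$\F_n$ is the $\sigma$-algebra generated by those in levels $1,\dots,n$. The sets
$X_{\max}(\om)$ and $X_{\min}(\om)$ consist of the infinite paths all of whose
edges are maximal, respectively minimal. The successor of a non-maximal path is
obtained by replacing its first non-maximal edge by the next edge $e'$ with the
same range, and the earlier edges by the minimal path to $s(e')$.

\begin{definition}
An order $\om$ is \emph{perfect} if the successor map extends to a homeomorphism
of $X_B$, the \emph{Vershik map}, taking $X_{\max}(\om)$ onto $X_{\min}(\om)$.
Otherwise it is \emph{imperfect}. It is \emph{proper} if $X_{\max}(\om)$ and
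$X_{\min}(\om)$ are singletons.
\end{definition}

Proper orders are perfect \cite{HPS92}. Reversing every linear order preserves
$\PP$, so whatever we prove about maximal paths holds for minimal paths too.

The \emph{parent} of $v$ is the source of the maximal edge into $v$. Parents are
independent, with laws $P(v,\cdot)$. The successive ancestors of a vertex,
starting with itself, form its \emph{lineage}. Lineages move as independent
$P$-chains until two of them meet. The space $X_{\max}(\om)$ is the inverse limit
of the sets $V_n$ under the parent maps, so its homeomorphism type does not
change when $\om$ is altered at finitely many vertices.

For $a\le b$ and $A\subset V_a$, let $S^\om_{a,b}(A)$ be the set of descendants
of $A$ in $V_b$. Let $N_{a,b}(\om)$ be the number of vertices of $V_a$ with a
descendant in $V_b$. It is non-decreasing in $a$ and non-increasing in $b$. By
compactness, $|X_{\max}(\om)|\ge k$ if and only if there is an $a$ such that
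$N_{a,b}(\om)\ge k$ for all $b\ge a$.

Let $Y_m=\pi_m(S^\om_{a,m}(A))$. Given $\F_{m-1}$, this is a sum of independent
indicators with coefficients $\pi_m(v)$, and its mean is $Y_{m-1}$. So $(Y_m)$ is
a martingale, and for every partition $A^0,\dots,A^k$ of $V_a$ we have
\begin{equation}\label{eq:var}
\sum_i\Var\pi_b(S^\om_{a,b}(A^i))\le H_b-H_a.
\end{equation}

\subsection{Resampling}
\begin{definition}
Give each vertex $v\ne v_0$ an independent Poisson clock of rate one. Start from
an order $\om_0$ with law $\PP$, and whenever the clock at $v$ rings, replace the
linear order on $r^{-1}(v)$ by an independent uniform one. The resulting
right-continuous process $(\om_t)_{t\ge0}$ is the \emph{resampled order}.
\end{definition}

This process is stationary and reversible, and we write $\PP$ for its law too.
Let $\G_n$ be the $\sigma$-algebra generated by the whole evolution of the first
$n$ levels. By stationarity, a property holds almost surely at all times as soon
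as it holds almost surely at all $t\in[0,1]$.

\begin{lemma}\label{lem:closure}
Almost surely the following holds. Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be
any sets of orders, each depending on finitely many levels, and let $t$ lie in
the closure of $\{t':\om_{t'}\in\Gamma_n\}$ for every $n$. Then $X_{\max}(\om_t)$
is homeomorphic to $X_{\max}(\gamma)$ for some $\gamma\in\bigcap_n\Gamma_n$.
\end{lemma}

\begin{proof}
Each $\Gamma_n$ contains $\om_t$ or the left limit $\om_{t-}$, so one of these
lies in every $\Gamma_n$. Almost surely no two clocks ever ring together, and
then $\om_t$ and $\om_{t-}$ differ at no more than one vertex.
\end{proof}

\section{Sets of orders that are never visited}

At a fixed time, the next result is contained in \cite[Theorem 5.4]{BKY} and
\cite[Theorem 3.3]{JQY}. It reduces questions about Vershik maps to counting
maximal paths.

\begin{theorem}\label{thm:perfect}
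Let $B$ be balanced. Almost surely, for all $t$, the order $\om_t$ is perfect if
and only if it is proper. If $\beta=\infty$, then almost surely $\om_t$ is proper
for all $t$.
\end{theorem}

To show that the process avoids a set, we need to know that the set is small and
that few vertices control membership of it. The following standard inequalities
make this precise. Let $\om^v$ be $\om$ with the order at $v$ resampled, and put
$\nabla_vf=(f(\om)-f(\om^v))^+$.

\begin{lemma}\label{lem:max}
If $f\ge0$ depends on finitely many levels, then, with $C$ absolute,
\begin{align}
\E\sup_{t\le T}f(\om_t)&\le\E f+T\sum_v\E\nabla_vf,\label{eq:L1}\\
\E\sup_{t\le1}f(\om_t)^2&\le C\Big(\E f^2+\sum_v\E(\nabla_vf)^2\Big).\label{eq:L2}
\end{align}
\end{lemma}

\begin{proof}
The pair $(\om,\om^v)$ is exchangeable, so the last term of \eqref{eq:L1} is the
expected sum of the upward jumps of $f(\om_t)$ in $[0,T]$. This proves
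\eqref{eq:L1}. For \eqref{eq:L2} we use the decomposition of Lyons and Zheng
\cite{LZ}. If $\mathcal L$ is the generator, then
$\mathsf M_t=f(\om_t)-f(\om_0)-\int_0^t\mathcal Lf(\om_{t'})\,dt'$ is a martingale
with $\E\mathsf M_1^2=2\sum_v\E(\nabla_vf)^2$. Let $\mathsf M'$ be the same
martingale for the reversed process $(\om_{1-t})$. Away from the finitely many
jump times,
$2(f(\om_t)-f(\om_0))=\mathsf M_t+\mathsf M'_{1-t}-\mathsf M'_1$. Now apply Doob's
$L^2$ inequality.
\end{proof}

The event $N_{a,b}\ge k$ is witnessed by $k$ disjoint lineages from level $b$ to
level $a$, and it survives any change of order off these lineages. So
\eqref{eq:L1} gives
\begin{equation}\label{eq:hit}
\PP\big(N_{a,b}(\om_t)\ge k\text{ for some }t\le T\big)
\le(1+kbT)\,\PP(N_{a,b}\ge k).
\end{equation}

\begin{lemma}\label{lem:N}
Let $\sigma=u_a+\dots+u_b$. Then, with $c$ depending only on $\rho$,
\[
\E N_{a,b}\le1+\frac{2\rho}\sigma,\qquad
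\PP(N_{a,b}\ge2)\le2e^{-c\sigma},\qquad
\E\binom{N_{a,b}}k\le(\E N_{a,b})^k.
\]
\end{lemma}

\begin{proof}
Let distinct vertices of $V_{m+1}$ choose their parents one at a time, and let
$1+y_i$ be the expected number of distinct parents of the first $i+1$. Put
$\theta=u_m/\rho$. Then $y_0=0$, and $y_{i+1}\le(1-\theta)(1+y_i)$ by
\eqref{eq:P}. Therefore
\[
y_i\le\frac{1-e^{-\theta i}}\theta\le\frac i{1+\theta i/2}.
\]
The right side is concave in $i$. By Jensen's inequality, the numbers
$x_m=\E N_{m,b}-1$ satisfy $1/x_m\ge1/x_{m+1}+u_m/(2\rho)$. Since
$1/x_b\ge u_b$, the first bound follows.

The interval $[a,b]$ contains $\lfloor\sigma/(4\rho+1)\rfloor$ disjoint intervals
$[a',b']$ with $u_{a'}+\dots+u_{b'}\ge4\rho$. The events $N_{a',b'}\ge2$ are
independent, have probability at most $\frac12$, and all occur if $N_{a,b}\ge2$.
This gives the second bound.

Reimer's inequality \cite{Rei} states that, in a finite product probability
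space, the probability that two events are witnessed by disjoint sets of
coordinates is at most the product of their probabilities. Lineages ending at
distinct vertices are disjoint. So, by induction, the probability that $k$ given
vertices of $V_a$ all have descendants in $V_b$ is at most the product of the $k$
separate probabilities. (For coalescing walks, such negative correlation goes
back to Arratia \cite{Arr}.) Summing gives the third bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Suppose that $\beta=\infty$, and fix $a$. With $k=2$ and $T=1$, the right side of
\eqref{eq:hit} is at most $Cbe^{-cH_b}$, whose lower limit is zero. So almost
surely every $\om_t$ has one maximal path and, by symmetry, one minimal path.

Suppose that $\beta<\infty$. Then there are infinitely many $n$ with
$\min(M_n,M_{n+1})\ge\sqrt n$, since otherwise $H_n\ge c\sqrt n$. Let $\om$ be
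perfect but not proper, so that it has at least two minimal paths. Write
$\mathrm{cl}(w)$ for the vertex of $V_a$ on the minimal path to $w$. We can choose
$a$ so that $\mathrm{cl}$ is non-constant on every $V_n$ with $n\ge a$. The
Vershik map is uniformly continuous, so for some $b\ge a$ the first $b$ edges of a
path determine the first $a$ edges of its image. Write $\mathrm{an}(w)$ for the
ancestor of $w$ in $V_b$. It follows that there is a map $F\colon V_b\to V_a$ such
that, for all $n\ge b$, the order $\om$ lies in the following set $\Gamma_n$: the
function $\mathrm{cl}$ is non-constant on $V_n$, and
\[
\mathrm{cl}(s(e'))=F(\mathrm{an}(s(e)))
\]
whenever $e'$ immediately follows $e$ among the edges into a vertex of $V_{n+1}$.

We use \cite[Lemma 3.4]{JQY}: if $F_1$ and $F_2$ are functions on a set of size
$m$ and $F_2$ is non-constant, then a uniformly random enumeration
$e_1,\dots,e_m$ of the set satisfies $F_1(e_i)=F_2(e_{i+1})$ for all $i<m$ with
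probability at most $1/(m-1)$. Conditioning on $\F_n$, we get
$\PP(\Gamma_n)\le(M_n-1)^{-M_{n+1}}$. An order can leave $\Gamma_n$ only through a
change in $V_{n+1}$, or on one of the $2M_n$ maximal and minimal paths to $V_n$.
By \eqref{eq:L1}, the probability of visiting $\Gamma_n$ during $[0,1]$ is at most
\[
(1+M_{n+1}+2nM_n)(M_n-1)^{-M_{n+1}},
\]
which tends to zero along the levels chosen above. There are only countably many
triples $(a,b,F)$, so the theorem follows.
\end{proof}

The bound \eqref{eq:hit} is too crude at the borderline. There we shall use the
following test.

\begin{proposition}\label{prop:polar}
Fix $a$ and $k$, and let $\Gamma_i=\{N_{a,2^i}\ge k\}$ for $2^i\ge a$. If
$\sum_i1/(2^i\PP(\Gamma_i))=\infty$, then almost surely there is no $t$ with
$\om_t\in\bigcap_i\Gamma_i$.
\end{proposition}

\begin{proof}
We may assume that every $\Gamma_i$ is non-empty. Put
$q_i=1/(2^i\PP(\Gamma_i))$. Restrict $i$ to a finite range, and let
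$Q=\sum q_i$ and $f=\sum q_i\one_{\Gamma_i}$. Given $\om$ with $f(\om)>0$, choose
$k$ lineages witnessing the last $\Gamma_i$ that contains $\om$. Then
$\nabla_vf=0$ for $v$ off these lineages, and a change in level $l$ affects
$\Gamma_i$ only if $2^i\ge l$. Hence
\[
f^2+\sum_v(\nabla_vf)^2
\le(k+1)\sum_{l\ge1}\Big(\sum_{i:\,2^i\ge l}q_i\one_{\Gamma_i}\Big)^2
\le2(k+1)\sum_{i\le j}2^iq_iq_j\one_{\Gamma_j}.
\]
The right side has expectation $2(k+1)\sum_{i\le j}2^{i-j}q_i\le4(k+1)Q$. Since
$f=Q$ on $\bigcap_i\Gamma_i$, inequality \eqref{eq:L2} shows that this set is
visited during $[0,1]$ with probability at most $C(k+1)/Q$. Finally, $Q$ can be
made arbitrarily large.
\end{proof}

\section{The maximal paths of a resampled order}

\subsection{From the dichotomy to a trichotomy}
We begin with the picture at a fixed time. For single-edge diagrams the
following statement is \cite[Theorem 4.2]{JQY}. For balanced diagrams it comes
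out of our arguments along the way.

\begin{proposition}\label{prop:static}
Let $B$ be balanced. A random order almost surely has one maximal path if
$\sum u_n=\infty$, and uncountably many if $\sum u_n<\infty$.
\end{proposition}

The picture at all times is governed by $\beta$ and by the series
\[
\Sigma_k=\sum_{n\ge1}\frac1{n^2}\exp\Big(\binom k2H_n\Big),\qquad
D=\sum_{n\ge2}\frac1n\sqrt{\frac{\tau_n}{\log n}},\quad\text{where }
\tau_n=\sum_{m>n}u_m.
\]
If $\sum u_n=\infty$ then $D=\infty$. So $D<\infty$ implies $\beta=0$, and the
three cases below are exclusive and exhaustive. The condition $D<\infty$ has the
form of Dudley's entropy condition for the continuity of a Gaussian process
\cite{Dud}.

\begin{theorem}\label{thm:main}
Let $B$ be balanced. If $\sum1/M_n=\infty$, assume also that $(M_n)$ is
non-decreasing. Then the following hold almost surely.
\begin{enumerate}[(i)]
\item If $\beta>0$, then $X_{\max}(\om_t)$ is finite for all $t$, and an integer
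$k\ge1$ occurs as its cardinality if and only if $\Sigma_k<\infty$.
\item If $\beta=0$ and $D=\infty$, then every non-empty closed subset of the
Cantor set is homeomorphic to $X_{\max}(\om_t)$ for some $t$.
\item If $D<\infty$, then $X_{\max}(\om_t)$ is uncountable for all $t$.
\end{enumerate}
If $k\ge2$ and $\Sigma_k<\infty$, then the set of times with at least $k$ maximal
paths has Hausdorff dimension $1-\binom k2\beta$. If $D=\infty$, then $\om_t$ is
proper for a residual set of $t$. Finally, $\om_t$ is perfect for all $t$ if and
only if $\Sigma_2=\infty$, and imperfect for all $t$ if and only if $D<\infty$.
\end{theorem}

The diagrams of \cite[Theorem 4.10]{JQY} are balanced and have
$M_n\ge n^{2+\delta}$ for large $n$, so they all fall under (iii). Throughout
this section we put
\[
L_j=2^{2^j},\qquad\sigma_j=\sum_{L_j<m\le L_{j+1}}u_m .
\]

\begin{example}\label{ex:mono}
Take the single-edge diagram with $M_n=n^2$, except that $M_n=2$ when $n=L_j$ or
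$n=L_j+1$. Then $H_n=O(\log\log n)$, so $\beta=0$, and $D=\infty$. Fix $T$. With
probability $\frac12e^{-2T}$, independently for different $j$, the two vertices
of level $L_j+1$ have the same parent and neither of their clocks rings in
$[0,T]$. This happens for infinitely many $j$, so there is just one maximal path
at all times. Thus Theorem \ref{thm:main} is false without its monotonicity
assumption.
\end{example}

We prove (iii) in Section \ref{sec:stay}. Sections \ref{sec:steer} and
\ref{sec:apart} provide tools for removing maximal paths and for creating them,
and Section \ref{sec:frames} combines the two.

\subsection{Diagrams whose orders stay imperfect}\label{sec:stay}
For $L_j<n\le L_{j+1}$ we have $\sigma_{j+1}\le\tau_n\le\sum_{i\ge j}\sigma_i$,
and the sum of $1/(n\sqrt{\log n})$ over this range is comparable to $2^{j/2}$.
Since the square root is subadditive, it follows that
\begin{equation}\label{eq:D}
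D<\infty\quad\text{if and only if}\quad\sum_j\sqrt{2^j\sigma_j}<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $A\subset V_n$ and $Y_m=\pi_m(S^\om_{n,m}(A))$. Take $a=L_j\ge n$ and
$b=L_{j+1}$, and put
\[
z=\sqrt{\rho\sigma_j\log b},\qquad f=(|Y_b-Y_a|-z)^+.
\]
Exposing one vertex at a time, the Azuma--Hoeffding inequality \cite{Hoe} gives
\[
\PP(f>0)\le2\exp\big(-2z^2/(H_b-H_a)\big)\le2b^{-2}.
\]
A change at a vertex $v$ moves $Y_m$ by at most the $\pi_m$-measure of the
descendants of $v$, and these measures sum to at most one over each level. Hence
$\sum_v\nabla_vf\le2b\one_{\{f>0\}}$, and \eqref{eq:L1} yields
\[
\E\sup_{t\le1}|Y_{L_{j+1}}(\om_t)-Y_{L_j}(\om_t)|\le\zeta_j:=z+6/b.
\]
The numbers $\zeta_j$ do not depend on $A$, and they are summable by
\eqref{eq:D}. So almost surely, for all $t\le1$, all $n$ and all $v\in V_n$, the
limit $\lim_j\pi_{L_j}(S^{\om_t}_{n,L_j}(v))$ exists. The limit for $v$ is the sum
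of the limits for its children. There is therefore a probability measure $\nu_t$
on $X_{\max}(\om_t)$ that gives this mass to the paths through $v$.

Fix $k$. For large $i$ we can partition $V_{L_i}$ into $k$ sets of
$\pi_{L_i}$-measure at most $2/k$. Applying the estimate to each of them, we see
that all atoms of all the measures $\nu_t$, $t\le1$, are bounded by one random
variable of mean at most $2/k+k\sum_{j\ge i}\zeta_j$. Let $i\to\infty$ and then
$k\to\infty$. Almost surely no $\nu_t$ has an atom, so every $X_{\max}(\om_t)$ is
uncountable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:static}]
The divergent case follows from Lemma \ref{lem:N}. In the convergent case, the
martingale $Y_m$ converges and $\E|Y_\infty-Y_n|\le(H_\infty-H_n)^{1/2}$ by
\eqref{eq:var}. The construction just given then yields a non-atomic probability
measure on $X_{\max}(\om)$.
\end{proof}

\subsection{Steering an allele to extinction}\label{sec:steer}
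As in the Wright--Fisher model, we think of a partition of $V_n$ as an assignment
of alleles, which are then inherited. When $D=\infty$ we can kill one allele and
spare the others by choosing the time well. In the $j$th block of levels we try
$L_j^{1/8}$ nearby times, and the best of them lowers the square root of the
allele's frequency by about $\sqrt{2^j\sigma_j}$.

\begin{proposition}\label{prop:steer}
Suppose that $\sum u_m<\infty$ and $D=\infty$. Let $k\ge1$ and $\epsilon>0$, and
let $A^0,\dots,A^k$ partition $V_n$, with $\pi_n(A^i)\ge2\epsilon$ for $i\ge1$.
Put $y^i(t,m)=\pi_m(S^{\om_t}_{n,m}(A^i))$, and let $I$ be a non-empty interval of
the form $[t',t'')$. With probability at least $1-\epsilon^{-2}(H_\infty-H_n)$,
there are $t\in I$ and $m\ge n$ such that $y^0(t,m)=0$ and $y^i(t,m)\ge\epsilon$
for all $i\ge1$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\rho$ and $k$.

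\smallskip\noindent\emph{Step 1: a potential.}
Fix $\delta\in(0,1)$. For a probability vector $y=(y^0,\dots,y^k)$ put
\[
\Psi(y)=\delta\big(\sqrt{y^0}+\one_{\{y^0>0\}}\big)
+\epsilon^{-2}\sum_{i\ge1}\big((2\epsilon-y^i)^+\big)^2.
\]
Then $0\le\Psi\le2+4k$, and $\Psi(y)\ge1$ if $y^i<\epsilon$ for some $i\ge1$. The
first term of $\Psi$ is concave, and the derivative of $x\mapsto(x^+)^2$ is
$2$-Lipschitz. So every random probability vector $Y$ satisfies
\begin{equation}\label{eq:jensen}
\E\Psi(Y)\le\Psi(\E Y)+\epsilon^{-2}\sum_i\Var Y^i.
\end{equation}
Let $\mathcal C$ be the set of $y$ with $y^0>0$ and $y^i\ge\epsilon$ for all
$i\ge1$. Given $y\in\mathcal C$ and $0<z\le1$, define $\tilde y$ by
$\sqrt{\tilde y^0}=(\sqrt{y^0}-z)^+$ and $\tilde y^i=y^i(1-\tilde y^0)/(1-y^0)$
for $i\ge1$. As $0\le y^0-\tilde y^0\le2z\sqrt{y^0}$, we have
\begin{equation}\label{eq:tilt}
\Psi(\tilde y)\le\Psi(y)-\delta z,\qquad
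\sum_i\frac{(\tilde y^i)^2}{y^i}
=1+\frac{(y^0-\tilde y^0)^2}{y^0(1-y^0)}\le1+\frac{4z^2}\epsilon.
\end{equation}

\smallskip\noindent\emph{Step 2: the scales.}
Let $j_0$ be large. By \eqref{eq:D} there is a set $\mathcal J$ of integers
$j\ge j_0$, all congruent modulo $10$, with $\sigma_j\ge4^{-j}$ for
$j\in\mathcal J$ and $\sum_{j\in\mathcal J}\sqrt{2^j\sigma_j}=\infty$. For
$j\in\mathcal J$ write $L=L_j$, and make the following choices.

Since $\tau_{L/2-1}\le\frac12$, there are levels $L/2\le p<q\le L$ with
\[
q-p=L^{1/2},\qquad u_p+\dots+u_{q-1}\le L^{-1/2}.
\]
Let $b=b_j$ be the last level in $(L,L^2]$ with $M_b\le b^2$. The levels with
$M_m>m^2$ contribute at most $1/L\le\sigma_j/2$ to $\sigma_j$. So $b$ exists, and
$u_q+\dots+u_b\ge\sigma_j/2$. By Lemma \ref{lem:N},
\begin{equation}\label{eq:Nstar}
\E N_{q,b}\le N^*/2,\quad\text{where }N^*=10\rho/\sigma_j\le10\rho(\log_2L)^2.
\end{equation}
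Put $K=L^{1/8}$ and $z=z_j=\min\big(1,\sqrt{\epsilon\log K/(8N^*)}\big)$. Then
$\sum_{j\in\mathcal J}z_j=\infty$.

Let $j^-$ be the predecessor of $j$ in $\mathcal J$, and define
\[
G_j=G_{j^-}+\{lL^{-3/8}:0\le l<K\},\qquad
\phi_j=\E\min_{t\in G_j}\Psi(y(t,b_j)).
\]
For the first $j$ we take $G_{j^-}=\{\min I\}$ and $b_{j^-}=n$, so that
$\phi_{j^-}\le2\delta$. We have $|G_j|\le L_j^{1/4}$, and $G_j\subset I$ because
$j_0$ is large.

\smallskip\noindent\emph{Step 3: the levels up to $p$.}
Put $a=b_{j^-}\le p$. Let $T$ be the first point of $G_{j^-}$ that minimises
$\Psi(y(\cdot,a))$; it is $\G_a$-measurable. For $0\le l<K$ put
$t_l=T+lL^{-3/8}\in G_j$ and $x_l=y(t_l,p)$.

We claim that $y(t_l,a)=y(T,a)$ for all $l$, except on an event of probability at
most $L^{-1/8}$. For the first $j$ this is trivial. For later $j$, a failure
requires that for some $t\in G_{j^-}$ a clock rings during $(t,t+L^{-1/4}]$ at an
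$\om_t$-ancestor of a vertex of $V_a$. There are at most $aM_a\le L_{j^-}^6$ such
clocks, so the probability is at most $L_{j^-}^7L^{-1/4}\le L^{-1/8}$, since
$L\ge L_{j^-}^{1024}$. Conditioning on $\G_a$ and using \eqref{eq:var} and
\eqref{eq:jensen}, we obtain
\begin{equation}\label{eq:step3}
\E\Psi(x_l)\le\phi_{j^-}+\epsilon^{-2}(H_p-H_a)+CL^{-1/8}.
\end{equation}

\smallskip\noindent\emph{Step 4: the levels from $p$ to $q$ decouple the times.}
Condition on $\G_p$ and on the evolution of levels $q+1,\dots,b$. This fixes the
times $t_l$, the vectors $x_l$, and the weights
$\varpi_l(v)=\pi_b(S^{\om_{t_l}}_{q,b}(v))$ for $v\in V_q$. Let $\xi_{l,v}$ be the
allele of $v$ at time $t_l$. Then
\[
y^i(t_l,b)=\sum_v\varpi_l(v)\one_{\{\xi_{l,v}=i\}}.
\]
Let $J$ be the number of pairs $(l,v)$ with $\varpi_l(v)>0$. For each of them,
follow the $\om_{t_l}$-lineage of $v$ to level $p$. We claim that the joint law of
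the $J$ endpoints is within $3\rho J^2L^{-1/2}$ of $\pi_p^{\otimes J}$ in total
variation.

At each level, put two lineages in the same group if they are at the same vertex
and its clock does not ring between their two times. The members of a group take
the same step, and different groups step independently according to $P$. The
probability that two different groups ever choose the same parent is at most
$\rho J^2L^{-1/2}$. Two lineages with the same starting vertex belong to
different times, so they remain in one group for the first $(q-p)/2$ steps with
probability at most $\exp(-L^{1/8}/2)$. Outside these events, the lineages occupy
distinct vertices at level $(p+q)/2$. From there they can be coupled with
independent $P$-chains, with failure probability at most $\rho J^2L^{-1/2}$. The
endpoints of those chains have a law within $J(1-1/\rho)^{(q-p)/2}$ of
$\pi_p^{\otimes J}$. As $j_0$ is large, the claim follows.

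Now $\min(1,3\rho J^2L^{-1/2})\le2\rho JL^{-1/4}$, and $\E J\le KN^*/2$. So in
bounding $\E\min_l\Psi(y(t_l,b))$ we may assume, at a cost of $CN^*L^{-1/8}$, that
the $\xi_{l,v}$ are conditionally independent and that $\xi_{l,v}$ has law $x_l$.
Write $\E'$ for conditional expectation in this model.

\smallskip\noindent\emph{Step 5: the best of $K$ times.}
Call $l$ \emph{good} if $x_l\in\mathcal C$ and $\varpi_l$ has at most $N^*$
non-zero entries. By \eqref{eq:Nstar} and Markov's inequality, applied given
$\G_p$, we have $\PP(l\text{ is good})\ge\frac12\PP(x_l\in\mathcal C)$. For good
$l$ put
\[
\Lambda_l=\prod_{v:\,\varpi_l(v)>0}\tilde x_l^{\,\xi_{l,v}}\big/x_l^{\,\xi_{l,v}},
\]
where the superscripts denote coordinates. For other $l$ put $\Lambda_l=1$. Under
$\E'$ the $\Lambda_l$ are independent with mean one, and
$\E'\Lambda_l^2\le\exp(4z^2N^*/\epsilon)\le K^{1/2}$ by \eqref{eq:tilt}. Their
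average $\bar\Lambda$ therefore satisfies $\E'|1-\bar\Lambda|\le K^{-1/4}$. Also
\[
\min_l\Psi(y(t_l,b))\le\frac1K\sum_l\Lambda_l\Psi(y(t_l,b))+C|1-\bar\Lambda|.
\]
For good $l$, weighting by $\Lambda_l$ makes the $\xi_{l,v}$ independent with law
$\tilde x_l$. So \eqref{eq:jensen} and \eqref{eq:tilt} give, for every $l$,
\[
\E'\big[\Lambda_l\Psi(y(t_l,b))\big]
\le\Psi(x_l)-\delta z\one_{\{l\text{ is good}\}}+\epsilon^{-2}\sum_v\varpi_l(v)^2.
\]
The mean of $\sum_v\varpi_l(v)^2$ is the probability that two independent
$P$-chains started from $\pi_b$ meet in one of the levels $q,\dots,b$. This is at
most $h_q+\dots+h_b\le H_b-H_p$. Altogether,
\begin{equation}\label{eq:step5}
\phi_j\le\frac1K\sum_l\Big(\E\Psi(x_l)-\frac{\delta z_j}2\PP(x_l\in\mathcal C)\Big)
+\epsilon^{-2}(H_b-H_p)+CL^{-1/32}.
\end{equation}

\smallskip\noindent\emph{Step 6: conclusion.}
By \eqref{eq:step3}, \eqref{eq:step5} and induction, at every scale we have
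\[
\E\Psi(x_l)\le\phi^*:=2\delta+\epsilon^{-2}(H_\infty-H_n)+C\sum_{j\ge j_0}L_j^{-1/32}.
\]
Let $\vartheta$ be the probability that no pair $(t,m)$ as in the statement
exists. On that event, either $x_l\in\mathcal C$ or $\Psi(x_l)\ge1$. So
$\PP(x_l\in\mathcal C)\ge\vartheta-\phi^*$. If $\vartheta>\phi^*$, then
\eqref{eq:step3}, \eqref{eq:step5} and $\sum z_j=\infty$ force
$\phi_j\to-\infty$, which is impossible. Hence $\vartheta\le\phi^*$. Let
$j_0\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Keeping lineages apart}\label{sec:apart}
In this subsection and the next, the lemmas assume that $B$ is as in Theorem
\ref{thm:main} and that $\beta<\infty$. If $(M_n)$ is non-decreasing, then
$u_n\le H_n/n=O(n^{-1}\log n)$. So in all cases $\sum u_n^2<\infty$.

Fix $k\ge1$ and put $\kappa=\binom k2$. Constants in this subsection depend only
on $B$ and $k$. Let $\Delta_m\subset V_m^k$ be the set of $k$-tuples of distinct
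vertices. Define functions $g_{a,m}$ on $V_m^k$ by
\[
g_{a,a}=1,\qquad g_{a,m+1}=P^{\otimes k}(\one_{\Delta_m}g_{a,m}).
\]
For $\bv\in\Delta_m$, the value $g_{a,m}(\bv)$ is the probability that the
members of $\bv$ have distinct ancestors in $V_a$.

\begin{lemma}\label{lem:one}
There are $a_k\ge1$ and $\lambda<1$ such that, whenever $a_k\le a\le m$,
\begin{enumerate}[(a)]
\item $\max g_{a,m}\le\big(1+C\sum_{l=a}^m\lambda^{m-l}u_l\big)\min g_{a,m+1}$;
\item $g_{a,m}\asymp e^{-\kappa(H_m-H_a)}$;
\item $\PP(N_{a,m}\ge k)\le Ce^{-\kappa(H_m-H_a)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g_m=g_{a,m}$, $\theta_m=\max g_m/\min g_m-1$ and
$\epsilon_m=\kappa\rho u_m$. Each row of $P^{\otimes k}$ gives mass at most
$\epsilon_m$ to the complement of $\Delta_m$. Hence
\[
\min g_{m+1}\ge(1-\epsilon_m)\min g_m,\qquad
0\le P^{\otimes k}g_m-g_{m+1}\le\epsilon_m\max g_m.
\]
By \eqref{eq:P}, $P^{\otimes k}$ contracts the oscillation of a function by the
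factor $1-\rho^{-k}$. Put $\lambda=1-\rho^{-k}/2$. If $a_k$ is large, then
$\epsilon_m\le\frac12$ and
\[
\theta_{m+1}\le\frac{(1-\rho^{-k}+\epsilon_m)\theta_m+\epsilon_m}{1-\epsilon_m}
\le\lambda\theta_m+2\epsilon_m .
\]
As $\theta_a=0$, we get $\theta_m\le C\sum_{l=a}^{m-1}\lambda^{m-l}u_l$, and (a)
follows.

Let $\bar g_m$ be the mean of $g_m$ under $\pi_m^{\otimes k}$. Then $\bar g_{m+1}$
is the mean of $\one_{\Delta_m}g_m$ under the same measure. By
inclusion-exclusion, the complement of $\Delta_m$ has measure
$\kappa h_m+O(u_m^2)$. So
\[
\bar g_{m+1}/\bar g_m=1-\kappa h_m+O(u_m^2+u_m\theta_m).
\]
Since $\sum_mu_m\theta_m\le C\sum_mu_m^2<\infty$ and $\theta_m$ is bounded, this
gives (b), again for $a_k$ large.

Part (c) is trivial if $u_a+\dots+u_m<1$. Otherwise choose $l\in[a,m]$ with
$1\le u_l+\dots+u_m\le2$. A union bound over the $k$-element sets of ancestors in
$V_l$ gives $\PP(N_{a,m}\ge k)\le\E\binom{N_{l,m}}k\max g_{a,l}$. The expectation
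is bounded by Lemma \ref{lem:N}, and $H_m-H_l\le2\rho$, so (c) follows from (b).
\end{proof}

We take $(a_k)$ to be non-decreasing. Correlations between two times are
controlled by the kernel
\[
R_k(t)=\sup_{n\ge1}\exp\big(\kappa H_n-c_k(tn)^{1/3}\big),\qquad
c_k=\frac1{4k^2\rho^2}.
\]
Bounding the supremum by a sum over dyadic blocks, we find that for
$0\le\alpha<1$,
\begin{equation}\label{eq:kernel}
\int_0^1t^{-\alpha}R_k(t)\,dt\le C_\alpha\sum_i2^{-i(1-\alpha)}e^{\kappa H_{2^i}}.
\end{equation}
For $\alpha=0$ the last series converges if and only if $\Sigma_k<\infty$.

\begin{lemma}\label{lem:two}
Let $a_k\le a\le b$, let $0<t\le1$ and let $\bv,\bv'\in\Delta_b$. The probability
that the members of $\bv$ have distinct $\om_0$-ancestors in $V_a$, and the
members of $\bv'$ have distinct $\om_t$-ancestors in $V_a$, is at most
$Ce^{-2\kappa(H_b-H_a)}R_k(t)$.
\end{lemma}

\begin{proof}
This is trivial if $k=1$ or $H_\infty<\infty$. So let $k\ge2$, and let $(M_n)$ be
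non-decreasing. Call the $\om_0$-lineages of $\bv$ \emph{red} and the
$\om_t$-lineages of $\bv'$ \emph{blue}. Condition on the red lineages. By Lemma
\ref{lem:one}(b), it suffices to bound the conditional probability that the blue
ones stay apart by $Ce^{-\kappa(H_b-H_a)}R_k(t)$.

Let $\bv'_m$ be the blue tuple in level $m$, and let $d_m$ be the number of its
members that sit on red vertices. We expose the blue lineages from level $b$ to
level $a$. Write $\E_m$ for expectation given their course as far as level $m+1$,
on the event $\bv'_{m+1}\in\Delta_{m+1}$, and write $d=d_{m+1}$. A blue lineage on
a red vertex is \emph{carried} to the red parent if the clock there has not rung
by time $t$, which has probability $e^{-t}\le1-t/2$. The other blue lineages step
independently according to $P$. If $d'$ lineages are carried, then
\begin{equation}\label{eq:d}
\E_md'\le(1-t/2)d,\qquad\E_m(d_m\mid d')\le d'+k^2\rho u_m.
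\end{equation}

Put $\bar u_m=t(tm)^{-2/3}$. If $u_l\le\bar u_l$ for all $l\ge n'$, where
$n'\ge a_k$, then Lemma \ref{lem:one}(a) and the inequality
$\bar u_l\le(1+m-l)\bar u_m$ for $l\le m$ give
\begin{equation}\label{eq:C1}
\max g_{n',m}\le(1+C_1\bar u_m)\min g_{n',m+1}\qquad(m\ge n'),
\end{equation}
with a constant $C_1\ge1$. Put $C_2=(4C_1)^{3/2}$. Let $n$ be the least integer
$n\ge C_2/t$ such that $u_m\le\bar u_m$ for all $m\ge n$. It exists because
$u_m=O(m^{-1}\log m)$. Let $n'$ be the point of $[a,b]$ nearest to $n$.

\smallskip\noindent\emph{Levels $n'\le m<b$.}
If there are any such levels, then $n'\ge n$. Put
\[
G_m=\one_{\Delta_m}(\bv'_m)\,g_{n',m}(\bv'_m),\qquad\alpha_m=4C_1\bar u_m/t\le1.
\]
If $d=0$ then $\E_mG_m=G_{m+1}$. In every case $G_m\le(1+\alpha_mt/4)G_{m+1}$, by
\eqref{eq:C1}. Together with \eqref{eq:d}, this gives
\[
\E_mG_m\le(1+\alpha_mtd/4)G_{m+1},\qquad
\E_m(G_md_m)\le\big((1-t/4)d+2k^2\rho\bar u_m\big)G_{m+1}.
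\]
Therefore
\begin{align*}
\E_m\big[G_m(1+\alpha_md_m)\big]
&\le G_{m+1}\big(1+\alpha_md+2k^2\rho\alpha_m\bar u_m\big)\\
&\le G_{m+1}(1+\alpha_{m+1}d)
\big(1+k(\alpha_m-\alpha_{m+1})+2k^2\rho\alpha_m\bar u_m\big).
\end{align*}
The product of the last factors is bounded, because $\alpha_m$ decreases and
$\sum_{m\ge1/t}t(tm)^{-4/3}\le4$. So the blue lineages are apart at level $n'$
with probability $\E G_{n'}\le CG_b\le Ce^{-\kappa(H_b-H_{n'})}$.

\smallskip\noindent\emph{Levels $a\le m<n'$.}
Put $\alpha=2c_k$ and $F_m=\one_{\Delta_m}(\bv'_m)(1+\alpha d_m)$. If $d'<k$, then
a lineage that is not carried hits another blue lineage with probability at least
$u_m/\rho$. In that case \eqref{eq:d} gives
$\E_m(F_m\mid d')\le1+\alpha d'-u_m/(2\rho)$. If $d'=k$, then
$F_m\le1+\alpha d'$. When $d<k$ we are always in the first case, and when $d=k$ we
have $\E_md'\le d-t$. Either way,
\[
\E_mF_m\le1+\alpha d-\alpha\min(t,u_m)\le\big(1-c_k\min(t,u_m)\big)F_{m+1}.
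\]

\smallskip
Combining the two ranges, the blue lineages are apart at level $a$ with
probability at most
\[
Ce^{-\kappa(H_b-H_a)}\exp\sum_{m=a}^{n'-1}\big(\kappa h_m-c_k\min(t,u_m)\big).
\]
The summands are non-negative, so we may extend the sum to $1\le m\le n-1$. If
$n-1<C_2/t$, the exponential is then at most $e^{\kappa H_{n-1}}\le CR_k(t)$.
Otherwise $u_{n-1}>\bar u_{n-1}$, by the minimality of $n$. Monotonicity then
gives $\min(t,u_m)\ge\bar u_{n-1}$ for all $m\le n-1$. Since
$(n-1)\bar u_{n-1}=(t(n-1))^{1/3}$, the exponential is at most $R_k(t)$.
\end{proof}

\subsection{Orders with prescribed maximal paths}\label{sec:frames}
We shall build an exceptional order a few levels at a time, using a martingale to
certify that the construction can be continued.

For each $k$ there are measures $\eta_m$ on $\Delta_m$, for $m\ge a_k$, such that
for all $\bw\in\Delta_m$,
\begin{equation}\label{eq:eta}
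\eta_m(\bw)=\sum_{\bv\in\Delta_{m+1}}\eta_{m+1}(\bv)P^{\otimes k}(\bv,\bw),
\qquad\eta_m(\bw)\asymp e^{\kappa H_m}u_m^k.
\end{equation}
Indeed, start at level $b$ with the restriction of
$e^{\kappa H_b}\pi_b^{\otimes k}$ to $\Delta_b$, and run the recursion. By Lemma
\ref{lem:one}(b), the total mass at level $m$ is comparable to $e^{\kappa H_m}$,
uniformly in $b$. Then \eqref{eq:P} gives the estimate, and we let $b\to\infty$
along a subsequence.

\begin{definition}
A \emph{$k$-frame} at level $n\ge a_k$ is a pair $\bx=(\gamma,\bw)$, where
$\gamma$ is an order on the first $n$ levels and $\bw=(w_1,\dots,w_k)$ is a tuple
of distinct vertices of $V_n$, called \emph{marks}.
\begin{itemize}
\item An \emph{extension} of $\bx$ is a $k$-frame $(\gamma',\bw')$ at a level
$b>n$ such that $\gamma'$ extends $\gamma$ and each $w_i'$ is a
$\gamma'$-descendant of $w_i$.
\item A \emph{pruning} of $\bx$ is an extension in which every vertex of $V_b$
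descends from a mark of $\bx$.
\item A \emph{splitting} of $\bx$ at $w_i$ is a $(k+1)$-frame obtained from an
extension by adding one more mark, which descends from $w_i$.
\end{itemize}
\end{definition}

For a $k$-frame $\bx$ at level $n$, and $b\ge n$, put
\[
W^\bx_b(\om)=\one_{\{\om\text{ extends }\gamma\}}\,
\eta_b\big(S^\om_{n,b}(w_1)\times\dots\times S^\om_{n,b}(w_k)\big).
\]
By \eqref{eq:eta} this is a martingale in $b$, and if $\om$ extends $\gamma$ then
\begin{equation}\label{eq:W}
W^\bx_b(\om)\asymp e^{\kappa H_b}\prod_i\pi_b(S^\om_{n,b}(w_i)).
\end{equation}
Let $\mu^\bx_b$ be the measure $W^\bx_b(\om_t)\,dt$ on $[0,1]$. Its total mass
$Z^\bx_b$ is a non-negative $(\G_b)$-martingale, with limit $Z^\bx$. We call $\bx$
\emph{viable} if $Z^\bx>0$. In that case $\om_t$ extends $\gamma$ for some
$t\in[0,1]$. For each $b>n$, the variable $Z^\bx$ is the sum of $Z^\by$ over the
extensions $\by$ of $\bx$ at level $b$.

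From here on, constants may depend on $\bx$. Lemma \ref{lem:two} gives
\begin{equation}\label{eq:WW}
\E\big[W^\bx_b(\om_t)W^\bx_b(\om_{t'})\big]\le CR_k(|t-t'|).
\end{equation}
So if $\Sigma_k<\infty$, then $Z^\bx_b\to Z^\bx$ in $L^2$, by \eqref{eq:kernel}.

\begin{lemma}\label{lem:frames}
Suppose that $\Sigma_k<\infty$. Then almost surely:
\begin{enumerate}[(a)]
\item some $k$-frame is viable;
\item if $D=\infty$, every viable $k$-frame has a viable pruning;
\item if $\beta=0$, every viable $k$-frame has a viable splitting at each of its
marks.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sum of $Z^\bx$ over all $k$-frames at level $n$ has positive mean, and it
depends only on the evolution of the levels beyond $n$. The event that this sum is
positive increases with $n$. The union of these events is thus a tail event of
positive probability, and Kolmogorov's zero-one law applies.

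There are countably many frames, so in (b) and (c) we may fix a frame
$\bx=(\gamma,\bw)$ at level $n$.

(b) Let $Q$ be the event that some pruning of $\bx$ is viable. Suppose first that
$H_\infty=\infty$. An extension at level $b$ that is not a pruning has
$N_{n,b}\ge k+1$. By Lemma \ref{lem:one}(c), applied with $k+1$ lineages and
$a=\max(n,a_{k+1})$,
\[
\E[Z^\bx;Q^c]\le\E[W^\bx_b;N_{n,b}\ge k+1]
\le Ce^{\kappa H_b}e^{-(\kappa+k)H_b},
\]
which tends to zero as $b\to\infty$.

Suppose next that $H_\infty<\infty$, so that $W^\bx_b$ is uniformly bounded. Fix
$\zeta>0$, take $m>n$, and condition on $\G_m$. If $Z^\bx_m>\zeta$, then there is a
half-open interval $I\subset[0,1]$ on which the first $m$ levels of $\om_t$ are
constant and $W^\bx_m(\om_t)>\zeta$. By \eqref{eq:W}, on this interval the sets
$A^i=S^{\om_t}_{n,m}(w_i)$ satisfy $\pi_m(A^i)\ge2\epsilon$, where $\epsilon>0$
does not depend on $m$. Let $A^0$ be the rest of $V_m$, and apply Proposition
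\ref{prop:steer}. For large $m$, with conditional probability at least $\frac12$,
there are a level $b$ and a non-degenerate interval $I'\subset I$ on which $A^0$
has no descendants in $V_b$ and $W^\bx_b(\om_t)\ge c\epsilon^k$. Take the least
such $b$, and choose $I'$ measurably with respect to $\G_b$.

The martingale $\mu^\bx_l(I')/|I'|$, $l\ge b$, is bounded by $C$ and starts at
$c\epsilon^k$ or more. So it has a positive limit with conditional probability at
least $c\epsilon^k/C$. In that case $Q$ occurs, because $\mu^\bx_l(I')$ is at most
the sum of $Z^\by_l$ over the prunings $\by$ at level $b$. Thus, for large $m$,
$\PP(Q\mid\G_m)$ is bounded below by a positive constant on $\{Z^\bx_m>\zeta\}$.
By L\'evy's zero-one law, $Q$ holds almost surely on $\{Z^\bx>\zeta\}$.

(c) Since $\beta=0$, we have $\Sigma_{k+1}<\infty$, and both $R_k(t)$ and
$R_{k+1}(t)$ are $O(t^{-1/4})$. Fix a mark $w_i$. For large $m$ put
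\[
U_m=e^{-kH_m}\sum_\by Z^\by,
\]
where $\by$ runs over the splittings of $\bx$ at $w_i$ that lie at level $m$. The
$(k+1)$-tuples counted by $\sum_\by W^\by_b$ have distinct ancestors in $V_m$, and
their first $k$ members have distinct ancestors in $V_n$. Apply Lemma
\ref{lem:two} to $k+1$ lineages between levels $b$ and $m$, and then to $k$
lineages between levels $m$ and $n$. As $\binom{k+1}2=\kappa+k$, we get
\[
\E\Big[\sum_\by W^\by_b(\om_0)\sum_\by W^\by_b(\om_t)\Big]
\le Ce^{2kH_m}R_{k+1}(t)R_k(t).
\]
Hence $\E U_m^2\le C$, uniformly in $m$.

On the other hand, \eqref{eq:eta} gives
\[
e^{-kH_m}\sum_\by W^\by_m(\om)\ge c\,W^\bx_m(\om)\,u_m\big(|S^\om_{n,m}(w_i)|-1\big).
\]
Fix $\epsilon>0$. If $W^\bx_m\ge\epsilon e^{\kappa H_m}$ and $m$ is large, then by
\eqref{eq:W} the right side is at least $c\epsilon W^\bx_m$. Therefore
\[
\E(U_m\mid\G_m)\ge c\epsilon\,(Z^\bx_m-\epsilon\Xi_m),\quad\text{where }
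\Xi_m=e^{\kappa H_m}\int_0^1\one_{\{N_{n,m}(\om_t)\ge k\}}\,dt.
\]
By Lemma \ref{lem:one}(c), $\E\Xi_m\le C$.

Let $Q'$ be the event that no splitting of $\bx$ at $w_i$ is viable, and choose
$Q_m\in\G_m$ with $\PP(Q_m\triangle Q')\to0$. As $U_m=0$ on $Q'$, the
Cauchy--Schwarz inequality gives $\E[U_m;Q_m]\to0$. The last display then yields
$\E[Z^\bx;Q']\le C\epsilon$. Since $\epsilon$ is arbitrary, $Z^\bx=0$ almost surely
on $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (iii) has been proved. We have $\Sigma_k\ge e^{\kappa H_n}/n$ for every $n$,
so $\Sigma_k=\infty$ whenever $k\ge2$ and $\kappa\beta>1$. If $\beta=\infty$, the
whole theorem therefore follows from Theorem \ref{thm:perfect}. Assume from now
on that $\beta<\infty$.

\smallskip\noindent\emph{Part (ii).}
Every $\Sigma_k$ is finite, so almost surely all the conclusions of Lemma
\ref{lem:frames} hold for all $k$. Fix such a realisation, for which Lemma
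\ref{lem:closure} also holds. Let $\mathcal K\subset\{0,1\}^\N$ be any non-empty
closed set, and let $\mathcal K_l$ be the set of its prefixes of length $l$. We
construct viable frames $\bx_l$ whose marks are indexed by $\mathcal K_l$. Let
$\bx_0$ be a viable $1$-frame. Given $\bx_l$, first pass to a viable pruning. Then,
for each word of $\mathcal K_l$ with two continuations in $\mathcal K_{l+1}$, pass
to a viable splitting at the corresponding mark. The result is $\bx_{l+1}$.

The orders of the frames $\bx_l$ fit together to form an order $\gamma$ on $B$.
Because of the prunings, every infinite maximal path of $\gamma$ goes through a
mark of each $\bx_l$. The mark of a word descends from the marks of its prefixes.
So $X_{\max}(\gamma)$ is homeomorphic to the inverse limit of the sets
$\mathcal K_l$, which is $\mathcal K$. The sets of times $t\in[0,1]$ at which
$\om_t$ extends the order of $\bx_l$ are non-empty and decrease with $l$, so their
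closures have a common point $t$. By Lemma \ref{lem:closure}, $X_{\max}(\om_t)$ is
homeomorphic to $\mathcal K$.

\smallskip\noindent\emph{Part (i).}
If $\Sigma_k=\infty$, then Lemma \ref{lem:one}(c) shows that Proposition
\ref{prop:polar} applies for every $a\ge a_k$. So there are never $k$ or more
maximal paths. Since $\beta>0$, this covers all large $k$. If $\Sigma_k<\infty$,
start from a viable $k$-frame and prune it repeatedly. This is possible because
$\beta>0$ implies $D=\infty$. As in part (ii), we obtain a time with exactly $k$
maximal paths.

\smallskip\noindent\emph{The dimension.}
Let $k\ge2$ and $\Sigma_k<\infty$. For $a\ge a_k$, let $T_a$ be the set of
$t\le1$ such that $N_{a,b}(\om_t)\ge k$ for all $b\ge a$. By \eqref{eq:hit} and
Lemma \ref{lem:one}(c), the expected number of intervals $[i/b,(i+1)/b]$ that meet
$T_a$ is $O(be^{-\kappa H_b})$. If $\alpha>1-\kappa\beta$, then
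$\liminf_bb^{1-\alpha}e^{-\kappa H_b}=0$, and Fatou's lemma shows that $T_a$ almost
surely has $\alpha$-dimensional Hausdorff measure zero. This gives the upper
bound.

If $0<\alpha<1-\kappa\beta$, then by \eqref{eq:kernel} and \eqref{eq:WW} the
energies $\iint|t-t'|^{-\alpha}\,d\mu^\bx_b\,d\mu^\bx_b$ have bounded expectation.
So almost surely their lower limit is finite for every $k$-frame $\bx$. Take $\bx$
viable, at level $n$ say. A suitable weak limit point of $(\mu^\bx_b)$ is then a
non-zero measure of finite $\alpha$-energy, and so its support has dimension at
least $\alpha$. The support lies in the closure of $\{t:N_{n,b}(\om_t)\ge k\}$ for
every $b$. By Lemma \ref{lem:closure}, it consists of times with at least $k$
maximal paths.

\smallskip\noindent\emph{The proper times.}
Let $D=\infty$ and fix $a$. Let $O_a$ be the set of $t$ such that
$N_{a,b}(\om_t)=1$ for some $b$. It is a union of non-degenerate intervals. We
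claim that it almost surely meets any given open interval. If $\sum u_n=\infty$,
this follows from Lemma \ref{lem:N}. Otherwise take $n>a$, condition on $\G_n$, and
pass to a subinterval on which the first $n$ levels are constant. There, some
vertex of $V_a$ has a set $A^1\subset V_n$ of descendants with
$\pi_n(A^1)\ge u_a$. By Proposition \ref{prop:steer} with $k=1$, the set $O_a$
meets the interval with probability at least $1-4M_a^2(H_\infty-H_n)$. Letting
$n\to\infty$ proves the claim.

So almost surely each $O_a$ has dense interior, and $\bigcap_aO_a$ is a residual
set of times with one maximal path. The same holds for minimal paths, so the
proper times are residual. By Baire's theorem there is at least one.

\smallskip\noindent\emph{Perfect and imperfect orders.}
If $\Sigma_2=\infty$ then $\beta>0$, and by (i) and symmetry $\om_t$ is always
proper. If $\Sigma_2<\infty$, then in each of the three cases some $\om_t$ has more
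than one maximal path, and it is imperfect by Theorem \ref{thm:perfect}. If
$D<\infty$, then (iii) and Theorem \ref{thm:perfect} show that every $\om_t$ is
imperfect. If $D=\infty$, we have just seen that some $\om_t$ is proper.
\end{proof}

{\footnotesize
\begin{thebibliography}{FNRS09}

\bibitem[Arr81]{Arr}
R. Arratia.
\newblock Limiting point processes for rescalings of coalescing and annihilating
random walks on $\mathbb Z^d$.
\newblock {\em Ann. Probab.}, 9:909--936, 1981.

\bibitem[BKY14]{BKY}
S. Bezuglyi, J. Kwiatkowski, and R. Yassawi.
\newblock Perfect orderings on finite rank Bratteli diagrams.
\newblock {\em Canad. J. Math.}, 66:57--101, 2014.

\bibitem[Don86]{Don}
P. Donnelly.
\newblock A genealogical approach to variable-population-size models in
population genetics.
\newblock {\em J. Appl. Probab.}, 23:283--296, 1986.

\bibitem[Dud67]{Dud}
R.~M. Dudley.
\newblock The sizes of compact subsets of Hilbert space and continuity of
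Gaussian processes.
\newblock {\em J. Funct. Anal.}, 1:290--330, 1967.

\bibitem[FNRS09]{FNRS}
L.~R.~G. Fontes, C.~M. Newman, K. Ravishankar, and E. Schertzer.
\newblock Exceptional times for the dynamical discrete web.
\newblock {\em Stochastic Process. Appl.}, 119:2832--2858, 2009.

\bibitem[FL21]{FL}
E. Foxall and J. Labossiere.
\newblock Takeover, fixation and identifiability in finite neutral genealogy
models.
\newblock arXiv:2104.00193, 2021.

\bibitem[HPS97]{HPS97}
O. H\"aggstr\"om, Y. Peres, and J.~E. Steif.
\newblock Dynamical percolation.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 33:497--528, 1997.

\bibitem[HPS92]{HPS92}
R.~H. Herman, I.~F. Putnam, and C.~F. Skau.
\newblock Ordered Bratteli diagrams, dimension groups and topological dynamics.
\newblock {\em Internat. J. Math.}, 3:827--864, 1992.

\bibitem[Hoe63]{Hoe}
W. Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
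\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[JQY17]{JQY}
J. Janssen, A. Quas, and R. Yassawi.
\newblock Bratteli diagrams where random orders are imperfect.
\newblock {\em Proc. Amer. Math. Soc.}, 145:721--735, 2017.
\newblock Numbering as in arXiv:1407.3496.

\bibitem[LZ88]{LZ}
T.~J. Lyons and W.~A. Zheng.
\newblock A crossing estimate for the canonical process on a Dirichlet space and
a tightness result.
\newblock {\em Ast\'erisque}, 157--158:249--271, 1988.

\bibitem[PSS09]{PSS}
Y. Peres, O. Schramm, and J.~E. Steif.
\newblock Dynamical sensitivity of the infinite cluster in critical percolation.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 45:491--514, 2009.

\bibitem[PS98]{PS}
Y. Peres and J.~E. Steif.
\newblock The number of infinite clusters in dynamical percolation.
\newblock {\em Probab. Theory Related Fields}, 111:141--165, 1998.

\bibitem[Rei00]{Rei}
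D. Reimer.
\newblock Proof of the van den Berg--Kesten conjecture.
\newblock {\em Combin. Probab. Comput.}, 9:27--32, 2000.

\end{thebibliography}
}

\end{document}
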